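\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=1.30in,vmargin=1.04in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H_q}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\begin{document}
\title[Canonical sources for maximal curves]
{Canonical sources for maximal curves of almost linear genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call two $\F_{q^2}$-maximal curves of genus at least $\gamma$ linked if a
chain of separable covers between such curves joins them. For
$\gamma\ge25q(\log_2q)^2$ we prove that every linkage class has a unique
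source: a smallest curve of which all members are Galois quotients, and
whose automorphisms induce all covers between them. This fails for
$\gamma=(q-1)/2$. Sources were previously obtained by classifying the curves
of genus at least about $q^{5/3}/2$ and those with very many automorphisms.
Our proof uses no classification. The source has genus less than $q^2$ and
comes close to the Hasse--Weil bound, and it is maximal if
$\gamma\ge4q^{3/2}$. For the Hermitian curve the logarithms disappear. A
maximal curve which covers a Hermitian quotient of genus at least $6q$ is
itself a Hermitian quotient, and $6$ cannot be replaced by a constant less
than $1/2$.
\end{abstract}
\maketitle
\raggedbottom

\section{Introduction}
Fix a prime power $q$ and write $k=\F_{q^2}$. Curves over $k$ are smooth,
projective and geometrically irreducible, and a \emph{cover} is a nonconstant
separable $k$-morphism. A curve $X$ of genus $g(X)$ is \emph{maximal} if
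$N(X)=\#X(k)$ equals $q^2+1+2qg(X)$. Its genus is then at most $q(q-1)/2$
\cite{Ihara}, the genus of the Hermitian curve $\HH\colon y^q+y=x^{q+1}$.
Every curve covered by a maximal curve is maximal \cite{Lachaud}. The Galois
quotients of $\HH$ are therefore maximal. Their genera were studied in
\cite{GSX}, and Ma and Wang gave plane models for all of them \cite{MWplane}.

How much of the theory of maximal curves do Galois quotients describe?
Giulietti and Korchm\'aros found a maximal curve not covered by $\HH$
\cite{GK}. Its generalizations \cite{GGS,BM} were shown not to be Galois
quotients of $\HH$ in \cite{DM,BM}, and not to be covered by it in
\cite{MWnew}. Some of its quotients were treated in \cite{TTT}. There are also
curves covered by $\HH$ which are not Galois quotients of it
\cite{MWdec,BBTZ}. Thus several curves are needed as sources of quotients, and
a source may have subcovers that its automorphisms do not explain.

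Ma and Wang asked whether the source of a maximal curve is unique, and whether
every cover between quotients of a source lifts to an automorphism of it
\cite[Section~1]{MWlarge}. For $q\ge125$ they answered both questions for the
curves with $2g(X)>q$ that satisfy
\[
 g(X)\ge\tfrac12(q^{5/3}-2q+q^{2/3})\qquad\text{or}\qquad
 |\Aut(X)|>\sqrt q\,N(X)
\]
\cite[Theorem~D]{MWlarge}. Their proof shows that each such curve is a quotient
of the Hermitian or the Giulietti--Korchm\'aros curve. For smaller genus many
other curves appear: the families in \cite{GGS,BM,MWnew} have genus about
$q^{1+2/n}/2$, with $n$ arbitrarily large.

We construct a source for every maximal curve whose genus exceeds $q$ by a
logarithmic factor, without classifying these curves.

Fix $\gamma\ge2$. Two maximal curves of genus at least $\gamma$ are
\emph{linked} if they are joined by a finite chain of maximal curves of genus at
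least $\gamma$ in which, of any two neighbors, one covers the other. We call the
equivalence classes \emph{$\gamma$-classes}. A curve $B$ \emph{uniformizes} a
$\gamma$-class $\mathfrak C$ if, for each $X\in\mathfrak C$, there is a Galois
cover $\pi_X\colon B\to X$ and every cover $B\to X$ has the form
$\pi_X\circ\beta$ with $\beta\in\Aut_k(B)$. It is a \emph{source} of
$\mathfrak C$ if, in addition, it is covered by every curve that uniformizes
$\mathfrak C$. Two sources cover each other, so they are isomorphic by the
Hurwitz formula.

\begin{theorem}\label{main}
Let $\gamma\ge25q(\log_2q)^2$. Every $\gamma$-class $\mathfrak C$ has a source
$B$, and the following hold with $A=\Aut_k(B)$.
\begin{enumerate}
\item Each member of $\mathfrak C$ is isomorphic to $B/U$ for a subgroup
$U\le A$, unique up to conjugacy. Its automorphism group is $N_A(U)/U$.
\item The covers $B/U\to B/V$ between members of $\mathfrak C$ correspond
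bijectively to the cosets $V\beta$ with $\beta\in A$ and
$\beta U\beta^{-1}\le V$. They all have degree $|V|/|U|$.
\item We have $g(B)<q^2$ and
\[
 N(B)\ge\Bigl(1-\frac{3q(\log_2q)^2}{\gamma}\Bigr)\,q\,(2g(B)-2).
\]
\end{enumerate}
\end{theorem}

Thus one finite group governs all covers, isomorphisms and automorphisms in a
class. Since $B$ has rational points, \cite[Remark~2.5]{MWplane} gives plane
models of all members from the action of $A$ on $B$. The bound on $\gamma$ is
optimal up to the logarithmic factor (Proposition~\ref{sharp}).

Part (3) says that $B$ nearly attains the Hasse--Weil bound. We do not know
whether $B$ is maximal in the whole range of Theorem~\ref{main}. The next two
theorems prove this in two cases.

\begin{theorem}\label{hermitian}
Let $Y\to X$ be a cover of maximal curves with $g(X)\ge6q$. If $\HH$ covers $X$,
then $Y$ is a Galois quotient of $\HH$. Thus $\HH$ is the source of its
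$\gamma$-class whenever $6q\le\gamma\le g(\HH)$.
\end{theorem}

Every non-covering theorem therefore passes to all subcovers of genus at least
$6q$. For example, let $q=a^n$ with $a>2$ and $n\ge3$, and let $Y$ be one of the
curves over $k$ constructed in \cite{GK,GGS,BM,MWnew} with these parameters. By
\cite[Theorems~A and~B]{MWnew}, $\HH$ does not cover $Y$. Hence it covers no
curve of genus at least $6q$ that is covered by $Y$.

\begin{theorem}\label{exact}
Let $Y_1\to X$ and $Y_2\to X$ be covers of maximal curves with
$g(X)\ge4q^{3/2}$. Then every component of the normalization of
$Y_1\times_XY_2$ is a maximal curve. Consequently, for $\gamma\ge4q^{3/2}$, each
$\gamma$-class has a unique member of largest genus, and this member is its
source.
\end{theorem}

Section~\ref{sec:source} proves Theorems~\ref{main} and~\ref{hermitian}. A cover
of maximal curves of large genus has little ramification, and almost all
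rational points split in it. Both properties survive base change, as in the
study of Galois closures of towers \cite{GS}. Ihara's inequality \cite{Ihara}
then forces a suitable sequence of fiber products to stop.
Section~\ref{sec:surface} places a maximal curve of genus at least $4q^{3/2}$
on a surface and extends covers to these surfaces. The use of such a surface
and of its special hyperplane sections comes from \cite{MWlarge}, where it is
developed for larger genus. Section~\ref{sec:exact} proves
Theorem~\ref{exact}, and Section~\ref{sec:examples} gives the examples that
limit the range of Theorems~\ref{main} and~\ref{hermitian}.

\section{Sources from fiber products}\label{sec:source}

In this section we also use the word cover for finite separable morphisms
between connected smooth projective $k$-schemes of dimension one. Components of
a fiber product always mean the connected components of its normalization.
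For a smooth projective $k$-scheme $Z$ of pure dimension one, put
\[
 \chi(Z)=\deg\Omega_{Z/k},\qquad e(Z)=q\chi(Z)-N(Z).
\]
A maximal curve has $e(Z)=-(q+1)^2$. If $Z$ is connected and $\chi(Z)>0$, put
\[
 \varepsilon(Z)=\max\Bigl(0,\frac{e(Z)}{q\chi(Z)}\Bigr).
\]
The \emph{cost} of a cover $Y\to X$ of degree $d$ is
\[
 c(Y/X)=\frac{e(Y)}d-e(X).
\]
It is nonnegative, since $\chi(Y)\ge d\chi(X)$ and $N(Y)\le dN(X)$. It is at
most $(q+1)^2$ if $X$ and $Y$ are maximal. When $\chi(X)>0$ and $W\to Y$ is a
further cover, the definitions give
\begin{equation}\label{tower}
 \varepsilon(Y)\le\varepsilon(X)+\frac{c(Y/X)}{q\chi(X)},\qquad
 c(W/X)=c(Y/X)+\frac{c(W/Y)}d.
\end{equation}

\subsection{Two inequalities}
The first lemma is a form of Ihara's bound \cite{Ihara}.

\begin{lemma}\label{ihara}
Let $q\ge25$, and let $Z$ be connected with $\chi(Z)>0$ and
$\varepsilon(Z)\le1/10$. Then $Z$ is geometrically irreducible and
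$g(Z)<q^2-q-1$.
\end{lemma}
\begin{proof}
Since $N=N(Z)>0$, the scheme $Z$ is geometrically irreducible. Put $g=g(Z)$, and
let $\omega_i,\bar\omega_i$ for $1\le i\le g$ be its Frobenius eigenvalues. Then
\[
 (N-q^2-1)^2\le g\sum_i(\omega_i+\bar\omega_i)^2
 =g\bigl(q^4+1+2gq^2-\#Z(\F_{q^4})\bigr)\le g(q^4+2gq^2).
\]
If $g\ge q^2-q-1$, then $q^2/g\le625/599$, and so
\[
 \frac N{qg}\le\frac{q^2+1}{qg}+\sqrt{2+\frac{q^2}g}<0.042+1.745=1.787.
\]
But $\varepsilon(Z)\le1/10$ gives $N/(qg)\ge1.8(1-1/599)>1.79$.
\end{proof}

\begin{lemma}\label{basechange}
Let $Y\to X$ and $Z\to X$ be covers of degrees $d$ and $n$, with $\chi(X)>0$.
Let $W_i$ be the components of $Z\times_XY$, and let $d_i$ be their degrees over
$Z$. If $\theta>0$ and $\sum_{i\in J}d_i\ge\theta d$, then some $i\in J$
satisfies
\[
 c(W_i/X)\le c(Z/X)+\frac{c(Y/X)}\theta,\qquad
 \varepsilon(W_i)\le\varepsilon(Z)+\frac{c(Y/X)}{\theta q\chi(X)}.
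\]
\end{lemma}
\begin{proof}
Put $W=\coprod W_i$. The fiber product is a reduced divisor on $Z\times Y$ with
dualizing sheaf $\Omega_Z\otimes\Omega_Y\otimes\Omega_X^{-1}$. Normalization
does not increase the degree of the dualizing sheaf, so
\[
 \chi(W)\le d\chi(Z)+n\chi(Y)-dn\chi(X).
\]
Fix $x\in X(k)$. Suppose that $Y$ has $a$ rational points above $x$, of which
$a'$ are ramified, and define $b,b'$ in the same way for $Z$. Then $a'\le d-a$
and $b'\le n-b$. A pair of these points is a smooth point of the fiber product
if at least one of them is unramified. The number of rational points of $W$
above $x$ is therefore at least
\[
 ab-a'b'\ge ab-(d-a)(n-b)=db+na-dn.
\]
Summing over $x$ gives $N(W)\ge dN(Z)+nN(Y)-dnN(X)$. Hence
\[
 \sum_id_i\,c(W_i/Z)=e(W)-de(Z)\le ne(Y)-dne(X)=dn\,c(Y/X).
\]
All costs are nonnegative, so some $i\in J$ has
$c(W_i/Z)\le n\,c(Y/X)/\theta$. Now use \eqref{tower} and
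$\chi(Z)\ge n\chi(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hermitian}]
We first show that $\HH$ covers $Y$. We may assume that $Y\to X$ has degree at
least two. Then $2(6q-1)\le g(Y)-1\le q(q-1)/2-1$, so $q\ge25$. By
Lemma~\ref{basechange} with $\theta=1$, some component $W$ of $\HH\times_XY$ has
\[
 \varepsilon(W)\le\frac{(q+1)^2}{q(12q-2)}<\frac1{10}.
\]
Lemma~\ref{ihara} gives $g(W)-1<q^2-q-2=2(g(\HH)-1)$. Thus $W\to\HH$ has degree
one, and $\HH\simeq W$ covers $Y$.

It follows that $\HH$ covers every member of its $\gamma$-class for
$\gamma\ge6q$. By the Hurwitz formula, a cover from $\HH$ to a curve of genus at
least $6q$ has degree less than $q/3$. Such a cover is Galois and unique up to an
automorphism of $\HH$ by \cite[Theorem~B]{MWlarge}. So $\HH$ uniformizes its
class. Being a member, it is covered by every other curve that does so.
\end{proof}

\subsection{Construction of the source}
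For the rest of this section put $\ell=\log_2q$, let $\gamma\ge25q\ell^2$, and
fix a $\gamma$-class $\mathfrak C$. Since $\gamma\le q(q-1)/2$, we have
$q>50\ell^2$, and hence $q>1000$. Therefore
\begin{equation}\label{eta}
 \eta:=\frac{(q+1)^2}{q(2\gamma-2)}\quad\text{satisfies}\quad
 4\ell^2\eta\le\frac{2.1\,q\ell^2}{\gamma}<\frac1{10}.
\end{equation}
We use the following observation twice. Let $\dots\to Z_1\to Z_0$ be a tower of
covers of degree at least two, with $Z_0\in\mathfrak C$ and
$\varepsilon(Z_j)\le4j\ell\eta$. For $j\le\ell$, Lemma~\ref{ihara} gives
\[
 2^j\cdot4q\le2^j\chi(Z_0)\le\chi(Z_j)<2q^2,
\]
so $j<\ell-1$. Thus $j$ cannot reach $\lfloor\ell\rfloor$: the tower has fewer
than $\ell$ steps, and its terms are curves of genus less than $q^2$.

We say that a cover $Y\to X$ \emph{splits} along a cover $Z\to X$ if all
components of $Z\times_XY$ have degree one over $Z$. When it does not split, the
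other components might still contain very few of the sheets, and then
Lemma~\ref{basechange} says little about them. The next lemma removes this
difficulty.

\begin{lemma}\label{halving}
Let $Y\to X$ be a cover between members of $\mathfrak C$, with Galois closure
$\widehat Y$ and Galois group $G$. There is a subgroup $G^*\le G$ such that
$Y^*=\widehat Y/G^*$ satisfies $c(Y^*/X)\le2\ell(q+1)^2$, and every nonidentity
element of $G$ moves at least half of the points of $G/G^*$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the faithful transitive $G$-set corresponding to $Y$. We
construct subgroups $G=G_0>G_1>\cdots$ and put $Z_j=\widehat Y/G_j$. The
components of $Z_j\times_XY$ correspond to the orbits of $G_j$ on $\Sigma$. If
at least half of the points of $\Sigma$ are not fixed by $G_j$, apply
Lemma~\ref{basechange} with $\theta=1/2$ to the components of degree at least
two. It gives a point stabilizer $G_{j+1}<G_j$ with
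\[
 c(Z_{j+1}/X)\le c(Z_j/X)+2(q+1)^2.
\]
By \eqref{tower} we have $\varepsilon(Z_j)\le2j\eta$, so the process stops after
fewer than $\ell$ steps. Let $G^*$ be the last group. It has the required cost,
and it fixes more than half of the points of $\Sigma$.

Let $1\ne\sigma\in G$, and choose $\omega\in\Sigma$ with
$\sigma\omega\ne\omega$. If $\sigma$ fixes the coset $\tau G^*$, then
$\tau^{-1}\sigma\tau$ belongs to $G^*$ and moves $\tau^{-1}\omega$. As $\tau$
runs through $G$, the point $\tau^{-1}\omega$ is uniformly distributed on
$\Sigma$. So this happens for fewer than half of all $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Call a curve $Z$ \emph{saturated} if every cover $Y\to X$ between members of
$\mathfrak C$ splits along every cover $Z\to X$.

Fix $X_0\in\mathfrak C$ and put $Z_0=X_0$. If $Z_j$ is not saturated, choose
covers $Y\to X$ and $Z_j\to X$ that witness this, and use the notation of
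Lemma~\ref{halving}. The absolute Galois group of $k(Z_j)$ has nontrivial image
in $G$. Hence the components of $Z_j\times_XY^*$ of degree at least two over
$Z_j$ contain at least half of the sheets. By Lemma~\ref{basechange}, one of
them, $Z_{j+1}$, satisfies
\[
 \varepsilon(Z_{j+1})\le\varepsilon(Z_j)+4\ell\eta.
\]
The tower stops after fewer than $\ell$ steps, at a saturated curve $B$. This
curve satisfies (3) by \eqref{eta}. Let $\pi\colon B\to X_0$ be the composite
cover.

We claim that, for a saturated curve $Z$, every cover $Z\to X_0$ has exactly
$\deg\pi$ lifts to $B$. Suppose that it has been lifted to $Z_j$, and compose
this lift with the cover $Z_j\to X$ used above. The cover $Y\to X$ splits along
the composite, and hence so do $\widehat Y\to X$ and $Y^*\to X$. Thus
$Z_{j+1}\to Z_j$ splits along $Z\to Z_j$, and the lift extends to $Z_{j+1}$ in
$\deg(Z_{j+1}/Z_j)$ ways. This proves the claim. Every cover $B\to B$ is an
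automorphism, since $g(B)\ge2$. Taking $Z=B$, we conclude that $\pi$ is Galois
and that every cover $B\to X_0$ has the form $\pi\circ\beta$ with $\beta\in A$.

A saturated curve that covers a member of $\mathfrak C$ also covers all members
above and below it, and hence all of $\mathfrak C$. Let $B_1$ be constructed
from another member $X_1$. By the claim, $B$ and $B_1$ cover each other, so they
are isomorphic. What we proved for $X_0$ therefore holds for $X_1$, and $B$
uniformizes $\mathfrak C$.

Let $Z$ be any curve that uniformizes $\mathfrak C$, and let $Y\to X$ be a cover
between members. The composite $Z\to Y\to X$ is Galois, so $Y\to X$ splits along
it. Every other cover $Z\to X$ differs from this one by an automorphism of $Z$.
Thus $Z$ is saturated, and it covers $B$ by the claim. Hence $B$ is a source.

Finally, let $f\colon B/U\to B/V$ be a cover between members, and let
$\pi_U,\pi_V$ be the quotient maps. Then $f\circ\pi_U=\pi_V\circ\beta$ for some
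$\beta\in A$, and the coset $V\beta$ is determined by $f$. Conversely,
$\pi_V\circ\beta$ factors through $\pi_U$ exactly when
$\beta U\beta^{-1}\le V$. This proves (2), and (1) is the case of degree one.
\end{proof}

\section{The surface of a maximal curve}\label{sec:surface}

We now work over an algebraic closure $K$ of $k$. A prime denotes the twist of a
variety or morphism by the $q$th power map of $K$, and $x^{[q]}$ is obtained
from $x$ by raising its coordinates to the $q$th power. Put $Q=q+1$.

Let $X$ be maximal of genus $g\ge4q^{3/2}$. By Korchm\'aros and Torres
\cite{KT}, $X$ embeds over $k$ as a nondegenerate curve of degree $Q$ in some
$\PP^r$, on the hypersurface $\sum x_i^{q+1}=0$; see also
\cite[Section~2.1]{MWlarge}. Write $x\cdot y=\sum x_iy_i$, and let $y^\perp$ be
the hyperplane defined by $y$. On $X\times X'$ the form $x\cdot y$ vanishes on
\[
 \Gamma_X=\{(x,x^{[q]}):x\in X\},\qquad
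 \Gamma_X^*=\{(y^{[q]},y):y\in X'\}.
\]
These curves have degrees $q$ and $1$ over $X'$, and $1$ and $q$ over $X$.
Comparing degrees gives
\begin{equation}\label{graphs}
 \operatorname{div}_{X\times X'}(x\cdot y)=\Gamma_X+\Gamma_X^*.
\end{equation}
We write $L,L'$ for the hyperplane classes in $x,y$ and for their pullbacks.

Since $g\le q(q-1)/2$, we have $q\ge66$ and $Q^3\le g^2/15$. Put
$m=\lfloor3Q^2/g\rfloor$ and $\delta_0=5Q^2/(8g)$. Then
\begin{equation}\label{numbers}
 mQ\le g/5,\qquad m\delta_0<Q,\qquad 2\delta_0^2<Q.
\end{equation}

\subsection{Existence of the surface}
\begin{proposition}\label{surface}
The curve $X$ lies on an irreducible surface $S\subset\PP^r$ of degree
$\delta\le\delta_0$, smooth at the generic point of $X$. Every nef divisor $M$
on the minimal resolution $\widehat S$ of $S$ satisfies
\begin{equation}\label{nef}
 M\cdot X\ge3\sqrt q\;M\cdot L,
\end{equation}
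where $X$ is identified with its strict transform.
\end{proposition}
\begin{proof}
Castelnuovo's bound \cite[Theorem~7.111]{HKT}, applied to $|mL|$, gives
\[
 h^0(X,mL)\le2+\frac{m^2Q^2}{2g}\le2+\frac{m^2(m+1)}6<\binom{m+3}3.
\]
Choose linear forms $t_0,t_1,t_2$ without common zeros on $X$ that map $X$
birationally onto a nodal plane curve $X_0$ of degree $Q$
\cite[Section~IV.3]{Hartshorne}. For a linear form $z$, let $F_z$ be a nonzero
form of least degree with $F_z(t_0,t_1,t_2,z)=0$ on $X$. It is irreducible of
degree at most $m$, and its nonzero partial derivatives do not vanish on $X$.

Its partial derivative in the last variable is nonzero. Otherwise the other
three, which are then not all zero, would define the tangent lines of $X_0$.
The Gauss map of $X\to\PP^2$ would have degree at most $mQ$. But $X\to\PP^2$ is
an immersion, so this degree is $2g-2+2Q$, contrary to \eqref{numbers}.

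Set $t_0=1$, and let $\mathcal O$ be the completed local ring of $\PP^2$ at the
generic point of $X_0$. Its residue field is $K(X)$. By Hensel's lemma, $z$ lifts
uniquely to a root $\tilde z\in\mathcal O$ of $F_z$. For two linear forms $z,w$,
let $S_{z,w}\subset\PP^4$ be the surface with generic point
$(1:t_1:t_2:\tilde z:\tilde w)$. It is a component of the complete intersection
$F_z=F_w=0$, which is smooth at the generic point of the image of $X$.

On the normalization of $S_{z,w}$, the canonical class plus an effective
conductor divisor equals $(\deg F_z+\deg F_w-5)L$. The same holds on the minimal
resolution, because its canonical class is nonnegative on exceptional curves.
The effective divisor does not contain the strict transform $\widehat X$ of the
image of $X$. Adjunction and the Hodge index theorem now give
\begin{equation}\label{selfint}
 \widehat X^2\ge2g-2-(2m-5)Q\ge\frac{8g}5,\qquad
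 \deg S_{z,w}\le\frac{Q^2}{\widehat X^2}\le\delta_0.
\end{equation}
Since $m\delta_0<Q$, B\'ezout's theorem shows that $F_{z+w}(t_0,t_1,t_2,z+w)$
vanishes on $S_{z,w}$. Thus $\tilde z+\tilde w$ is the lift of $z+w$, and the map
$z\mapsto\tilde z$ is $K$-linear.

This map is an $\mathcal O$-point of $\PP^r$. Let $S$ be the closure of its
image. It is an irreducible surface containing $X$, and it is \'etale over
$\PP^2$ at the generic point of $X$. For general $z,w$, the forms
$t_0,t_1,t_2,z,w$ have no common zero on $S$, and $\tilde z$ generates the
separable extension $K(S)/K(\PP^2)$. So $S\to S_{z,w}$ is finite and
birational, and \eqref{selfint} holds for $S$.

Write $L=aX+L_0$ and $M=bX+M_0$ numerically, with $L_0,M_0$ orthogonal to $X$.
Since $L^2,M^2\ge0$, the Hodge index theorem gives $|L_0\cdot M_0|\le abX^2$.
Hence $M\cdot L\le2abX^2=2Q(M\cdot X)/X^2$. Finally,
$X^2/(2Q)\ge4g/(5Q)>3\sqrt q$.
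\end{proof}

Fix such a surface $S=S_X$, and put
\[
 I_X=\{(x,y)\in S\times S':x\cdot y=0\}.
\]
We call a cycle \emph{prime} if it has one component, of multiplicity one.

\begin{lemma}\label{incidence}
The cycle $S\cap y^\perp$ is prime for general $y\in X'$, and also for general
$y\in S'$. The variety $I_X$ is irreducible, and
\begin{equation}\label{lower}
 \delta\ge\frac{qQ}{2g+2q}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the divisor of $x\cdot y$ on $\widehat S\times X'$. As $X$
and $X'$ are nondegenerate, each component of $\mathcal C$ maps onto both
factors. Its general fiber $M$ over $X'$ is therefore nef with $M\cdot L\ge1$,
and \eqref{nef} gives $M\cdot X>1$. Since $\Gamma_X^*$ has degree one over $X'$,
\eqref{graphs} shows that the component contains $\Gamma_X$. But $\Gamma_X$ has
multiplicity one in \eqref{graphs}, so $\mathcal C$ is prime. Again by
\eqref{graphs}, the section $\Gamma_X^*$ meets a general fiber of
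$\mathcal C\to X'$ at a smooth point. Hence that fiber is integral.

The hyperplanes that cut a prime cycle on $S$ form an open set, which gives the
assertion for general $y\in S'$. All fibers of $I_X\to S'$ have dimension one.
So every component of $I_X$ dominates $S'$, and $I_X$ is irreducible.

On $\mathcal C$, the expression $x\cdot dy$ is a section of
$L+L'+\Omega_{X'}$. It vanishes on $\Gamma_X^*$, because
$y^{[q]}\cdot dy=d\bigl(\sum y_i^{q+1}\bigr)=0$. It does not vanish on
$\Gamma_X$, because for general $x\in X$ the form $x\cdot y$ has a simple zero on
$X'$ at $x^{[q]}$. Intersecting its divisor with $L$ gives
\[
 qQ=L\cdot\Gamma_X^*\le L\cdot(L+L')\cdot(L+L'+\Omega_{X'})
 =\delta(2Q+2g-2).\qedhere
\]
\end{proof}

\subsection{Extension of covers}
\begin{proposition}\label{extension}
Let $f\colon Y\to X$ be a cover of degree $d$ with $Y$ maximal. Then $f$ extends
to a finite morphism $\nu\colon S_Y\to S_X$ of degree $d$, and
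$\deg S_X=d\deg S_Y$. Over the generic point of $X$, the morphism $\nu$ is
\'etale and its fiber is the generic point of $Y$. Moreover, $\nu\times\nu'$
maps $I_Y$ onto $I_X$ with degree $d$.
\end{proposition}
\begin{proof}
Put $\delta_Y=\deg S_Y$. Since $g(Y)\ge d(g-1)$, Proposition~\ref{surface} for
$Y$ and \eqref{lower} for $X$ give
\begin{equation}\label{ratio}
 \frac{d\delta_Y}{\delta}\le\frac54\cdot\frac Qq\cdot\frac{g+q}{g-1}<2.
\end{equation}
For a point $x$ of the ambient space of $Y$, let $D_x$ be the divisor cut by
$x^\perp$ on $Y'$. The same rule identifies the ambient space of $X$ with a
linear subspace of the complete linear series $|L'|$ on $X'$. For $x\in Y$,
\eqref{graphs} gives $f'_*D_x=D_{f(x)}$, since $f$ is defined over $k$. Hence
$\nu(x)=f'_*D_x$ defines a morphism from the ambient space of $Y$ to $|L'|$ that
extends $f$. It is induced by the norm of sections, so it is given by forms of
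degree $d$ without common zeros. In particular it is finite.

As a subset of $|L'|$, the surface $S_X$ is cut out by forms of degree at most
$\delta$. Their pullbacks vanish on $Y$ and have degree at most $d\delta$. By
\eqref{ratio} and \eqref{numbers} we have $d\delta\delta_Y<2\delta^2<Q$, so they
vanish on $S_Y$. Thus $\nu(S_Y)=S_X$.

If $x\in S_Y$, $y\in Y'$ and $x\cdot y=0$, then $f'(y)$ lies in $f'_*D_x$, so
$\nu(x)\cdot f'(y)=0$. By Lemma~\ref{incidence}, for general $y\in Y'$ the
morphism $\nu$ therefore maps the prime cycle $S_Y\cap y^\perp$ onto the prime
cycle $S_X\cap f'(y)^\perp$. The degree of this map is $d\delta_Y/\delta$, which
must be $1$ by \eqref{ratio}. Hence $S_Y\to S_X$ has degree
$d^2\delta_Y/\delta=d$. Both surfaces are smooth at the generic points of the
curves, and $Y\to X$ is separable of degree $d$. This proves the assertion
about the generic point of $X$.

The form $\nu(x)\cdot\nu'(y)$ has bidegree $(d,d)$ and vanishes on the surface
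$I_Y\cap(S_Y\times Y')$. If it did not vanish on $I_Y$, intersection with $L^2$
on $S_Y\times S_Y'$ would give
\[
 \delta_YQ\le d\,L^2\cdot(L+L')^2=d\delta_Y^2=\delta_Y\delta,
\]
which is false. So $\nu\times\nu'$ maps $I_Y$ onto $I_X$. Since
$L^2\cdot L'\cdot I_X=\delta^2$ and $L^2\cdot L'\cdot I_Y=\delta_Y^2$, its
degree is $d^3\delta_Y^2/\delta^2=d$.
\end{proof}

\section{Maximality of fiber products}\label{sec:exact}

Keep the notation of Section~\ref{sec:surface}. Let $Y_1,Y_2$ be as in
Theorem~\ref{exact}, and let $Z$ be the normalization of $Y_1\times_XY_2$. If
$r=2$, then $\delta=1$ and both covers have degree one by
Proposition~\ref{extension}. So we assume $r\ge3$.

In this section smooth projective curves over $K$ may be disconnected. We write
$J(E)$ for the product of the Jacobians of the components of $E$. For a
homomorphism $u\colon J(E_1)\to J(E_2)$, let $u^\dagger$ be its adjoint for the
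principal polarizations, and let $\|u\|^2$ be the largest eigenvalue of
$uu^\dagger$. By positivity of the Rosati involution
\cite[Section~21]{Mumford}, the eigenvalues are nonnegative algebraic integers,
and they are all zero only if $u=0$. Thus $\|u^\dagger\|=\|u\|\ge1$ for $u\ne0$.

Let $F\colon Z\to Z'$ and $F'\colon Z'\to Z$ be the $q$th power Frobenius
morphisms, so that $\Phi=F'\circ F$ is the Frobenius of $Z/k$. Define
$\Gamma_Z,\Gamma_Z^*\subset Z\times Z'$ by their graphs, as for $X$. The
correspondence $\Gamma_Z+\Gamma_Z^*$ induces
\[
 \alpha=F_*+F'^*\colon J(Z)\longrightarrow J(Z').
\]
We have $F'_*\alpha=\Phi_*+q$ and $\alpha^\dagger\alpha=2q+\Phi_*+\Phi^*$. The
Riemann hypothesis for curves therefore gives
\begin{equation}\label{weil}
 \|\alpha\|^2\le4q.
\end{equation}
We shall extend this correspondence to a product of surfaces and deduce from
\eqref{nef} that a nonzero $\alpha$ would violate \eqref{weil}.

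Let $\pi\colon T\to S$ be the normalization of $S$ in the \'etale algebra
$K(S_{Y_1})\otimes_{K(S)}K(S_{Y_2})$. By Proposition~\ref{extension}, $\pi$ is
\'etale over the generic point of $X$, and $Z$ is the normalization of the
curve in $T$ that lies over this point. Let $\widetilde I\subset T\times T'$ be
the reduced divisor whose fiber over the generic point of $I_X$ is that of
$I_{Y_1}\times_{I_X}I_{Y_2}$.

Let $\xi$ be the generic point of $\Gamma_X$. By \eqref{graphs}, $I_X$ is smooth
at $\xi$ and transverse to $X\times X'$ there. Near $\xi$, the variety $I_{Y_i}$
is a component of an \'etale cover of $I_X$, and it has degree
$\deg(Y_i/X)$ over $I_X$. Its fiber over $\xi$ contains the generic point of
$\Gamma_{Y_i}$, which has the same degree, so the two coincide. The same holds
for $\Gamma_X^*$. Taking fiber products shows that, up to fibers of the two
projections,
\begin{equation}\label{restriction}
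 \widetilde I|_{Z\times Z'}=\Gamma_Z+\Gamma_Z^*.
\end{equation}

Let $C\to T$ and $D\to T'$ be the normalized inverse images of general
hyperplane sections of $S$ and $S'$. These sections are irreducible and span
their hyperplanes. Since $r\ge3$, no hyperplane $y^\perp$ with $y\in S'$
contains the image of a component of $C$, and no $x^\perp$ with $x\in S$
contains the image of a component of $D$. The same is true of $Z$ and $Z'$, as
$X$ is nondegenerate.

For $E_1\in\{Z,C\}$ and $E_2\in\{Z',D\}$, restrict $\widetilde I$ to the part of
$E_1\times E_2$ above the smooth locus of $T\times T'$, and take the closure.
This correspondence induces a homomorphism
$\beta(E_1,E_2)\colon J(E_1)\to J(E_2)$. By \eqref{restriction},
$\beta(Z,Z')=\alpha$.

\begin{lemma}\label{amplify}
Let $E\in\{Z',D\}$, and put $u=\beta(Z,E)$ and $v=\beta(C,E)$. If $u\ne0$, then
$v\ne0$ and $\|u\|^2\ge3\sqrt q\,\|v\|^2$. The same holds for
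$u=\beta(E,Z')$ and $v=\beta(E,D)$ with $E\in\{Z,C\}$.
\end{lemma}
\begin{proof}
By symmetry and passage to adjoints, it suffices to prove the first statement.
The form $x\cdot y$ defines an effective Cartier divisor on $T\times E$ that is
finite and flat over $T$. The scheme parametrizing its effective subdivisors is
proper and quasi-finite, hence finite, over $T$. The divisor $\widetilde I$ gives
a rational section of this scheme. Since $T$ is normal, the section extends to
all of $T$. Taking divisor classes, and translating on each component of $T$,
we obtain a morphism $a\colon T\to J(E)$. Its restrictions to $Z$ and $C$ induce
$u$ and $v$.

Let $\Theta$ define the principal polarization of $J(E)$, and let
$\psi\in\End J(E)$. The norm $M$ of $(\psi a)^*\Theta$ is a nef line bundle on
the normalization of $S$. The projection formula gives
\[
 2M\cdot X=\Tr(\psi uu^\dagger\psi^\dagger),\qquad
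 2M\cdot L=\Tr(\psi vv^\dagger\psi^\dagger).
\]
If $v=0$, take $\psi=1$. Then $M\cdot L=0$ with $L$ ample, so $M$ is numerically
trivial and $u=0$. In general, \eqref{nef} yields
\[
 \Tr(\psi uu^\dagger\psi^\dagger)\ge3\sqrt q\,\Tr(\psi vv^\dagger\psi^\dagger).
\]
By homogeneity and continuity this holds for all
$\psi\in\End J(E)\otimes\mathbb R$. Take for $\psi$ the spectral projector of
$vv^\dagger$ for its largest eigenvalue. The right side is then
$3\sqrt q\,\|v\|^2\Tr\psi$, and the left side is at most $\|u\|^2\Tr\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
If $\alpha\ne0$, two applications of Lemma~\ref{amplify} give
\[
 \|\alpha\|^2\ge3\sqrt q\,\|\beta(C,Z')\|^2\ge9q\,\|\beta(C,D)\|^2\ge9q,
\]
contrary to \eqref{weil}. Hence $\alpha=0$, and $\Phi_*=-q$ on $J(Z)$. Every
geometric component of $Z$ has positive genus. So $\Phi$ preserves each of them,
and each is a maximal curve over $k$.

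Now let $\gamma\ge4q^{3/2}$, and let $B$ have the largest genus in a
$\gamma$-class. For covers $B\to X$ and $Y\to X$ between members, every
component of $B\times_XY$ is again a member, and therefore has degree one over
$B$. It follows that $B$ covers every member. Taking $Y=B$ shows that all covers
$B\to X$ are Galois and differ by automorphisms of $B$. Thus $B$ uniformizes the
class. As it is a member, it is the source, and hence it is unique.
\end{proof}

\section{Two families of genus about \texorpdfstring{$q/2$}{q/2}}
\label{sec:examples}

The first curve below is the exception noted after Theorem~D in \cite{MWlarge}.
The second is a quotient of the Giulietti--Korchm\'aros curve.

\begin{proposition}\label{sharp}
The following hold.
\begin{enumerate}
\item If $q\ge5$ is odd and $2\le\gamma\le(q-1)/2$, then no curve uniformizes
the $\gamma$-class of $\HH$.
\item If $q=a^3$ with $a>2$, there is a cover $Y\to X$ of maximal curves with
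$g(X)=a(a-1)^2/2$ such that $\HH$ covers $X$ but not $Y$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (1), let $X$ be the curve $v^q+v=w^2$, of genus $(q-1)/2$. The formulas
\[
 (v,w)=(y,\,x^{(q+1)/2})\qquad\text{and}\qquad(v,w)=(x^2-2y,\,x^q-x)
\]
define covers $\HH\to X$ of degrees $(q+1)/2$ and $q$. A uniformizing curve
would cover $\HH$, so it would have two covers of $X$ of different degrees.
These cannot differ by an automorphism.

For (2), let $Y$ be the curve
\[
 y^a+y=x^{a+1},\qquad z^{a^2-a+1}=x^{a^2}-x.
\]
It is maximal over $k$ and is not covered by $\HH$ \cite{GK}; this model is taken
from \cite{GGS}. Setting $u=x^a+x$ gives a cover of the curve
$X\colon z^{a^2-a+1}=u^a-u$, which has genus $a(a-1)^2/2$. Over $K$, the
Hermitian curve has the model $v^q-v=w^{q+1}$, and it covers $X$ by
\[
 u=v+v^a+v^{a^2},\qquad z=w^{a+1}.
\]
A nonconstant morphism over $K$ between maximal curves of genus at least two is
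defined over $k$ \cite[Lemma~2.2]{MWlarge}. Hence $\HH$ covers $X$.
\end{proof}

Thus Theorem~\ref{main} requires $\gamma$ to grow at least linearly with $q$, and
the constant $6$ in Theorem~\ref{hermitian} cannot be lowered below $1/2$.

\section*{Declaration of AI use}
This paper was written by an AI system, Claude, which also developed the proofs.

\end{document}
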